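# Lusztig's canonical filtration by iterated radicals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lusztig proved that every unipotent element of a special orthogonal group, in any characteristic, has a unique adapted self-dual filtration. We give a proof of about one page. The filtration is obtained by repeatedly taking radicals of explicit forms, which makes uniqueness immediate. Existence follows because the element stabilises a maximal totally singular subspace.

## 1. The theorem

Let $k$ be an algebraically closed or finite field of any characteristic.

The *radical* of a bilinear form is its left kernel. The radical of a quadratic form is the set of its zeros in the kernel of its polar form. This is a subspace, and it is the whole kernel if $\operatorname{char}k\ne2$. A form is *nondegenerate* if its radical is $0$.

Let $Q$ be a nondegenerate quadratic form on a $k$-space $V$ of finite dimension $D$, with polar form $\langle x,y\rangle=Q(x+y)-Q(x)-Q(y)$. Put $R=V^\perp$. Then $R=0$ unless $\operatorname{char}k=2$ and $D$ is odd, in which case $R$ is a line on which $Q\ne0$. Every subspace $U$ satisfies $U^{\perp\perp}=U+R$. We call $U$ *totally singular* if $Q(U)=0$. We write $SO_Q$ for the $k$-points of the identity component of the orthogonal group $O_Q$.

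A *$Q$-filtration* is a decreasing sequence of subspaces $X=(X^{\ge a})_{a\in\mathbb Z}$, equal to $V$ for $a\ll0$ and to $0$ for $a\gg0$, such that
$$Q(X^{\ge a})=0\quad\text{and}\quad X^{\ge 1-a}=(X^{\ge a})^\perp\qquad(a\ge1).$$
For $a\ge1$ we then have $(X^{\ge1-a})^\perp=X^{\ge a}\oplus R$, so
$$X^{\ge a}=(X^{\ge1-a})^\perp\cap Q^{-1}(0).\tag{1}$$
Put $\mathrm{gr}^a=X^{\ge a}/X^{\ge a+1}$.

For a nilpotent endomorphism $N$ of $V$ and $a\ge0$, define the form $\theta_a$ by
$$\theta_a(x,y)=\langle x,N^ay\rangle\quad(a\text{ odd}),\qquad \theta_a(x)=Q(N^{a/2}x)\quad(a\text{ even}).$$
Suppose that $NX^{\ge c}\subset X^{\ge c+2}$ for all $c$. Then $\theta_a$ induces a form on $\mathrm{gr}^{-a}$, because $Q(X^{\ge1})=0$ and $X^{\ge b}\perp X^{\ge c}$ for $b+c\ge1$. If moreover these induced forms are nondegenerate for all $a\ge1$, we say that $X$ is *adapted* to $N$. For $1+N\in O_Q$, this is exactly Lusztig's condition $N\in E^{\ge2}_*X^*$ [L2, 1.3(i),(ii) and 1.5].

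Since $\theta_a=0$ for large $a$, we can define subspaces $F_0\subset F_1\subset\cdots\subset V$ by
$$F_a=V\quad(a\gg0),\qquad F_{a-1}=\operatorname{rad}(\theta_a|_{F_a})\quad(a\ge1).\tag{2}$$

**Theorem.** *Let $g=1+N\in SO_Q$ be unipotent. There is exactly one $Q$-filtration adapted to $N$, namely*
$$X^{\ge-a}=F_a\quad(a\ge0),\qquad X^{\ge a}=F_{a-1}^\perp\cap Q^{-1}(0)\quad(a\ge1).\tag{3}$$

Existence and uniqueness constitute Lusztig's theorem [L2, Theorem 1.7], in its form 1.7(a). Section 3 recovers his formulation as a bijection.

### Previous proofs

In characteristic $\ne2$, the filtration is the monodromy filtration of $N$ [D, 1.6]. The difficulty is characteristic $2$, where in general it is not.

There Lusztig [L2, §2] argues by induction on $D$, passing to a subquotient $L^\perp/L$. He tracks the Jordan multiplicities and further invariants of $N$ through the induction, and computes the outer terms of the filtration in eleven cases. He also relates membership in $SO_Q$ to the parity of $\dim\ker N$. Uniqueness takes another induction.

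The sequel [L3] quotes this construction. Its appendix, by Lusztig and Xue, treats the Lie algebra. A uniform description of the inductive construction in both settings is given in [X, §2.8].

Clarke and Premet [CP] obtained the partition into unipotent pieces for all reductive groups. They use Kempf–Rousseau–Hesselink instability theory and Seshadri's theorem on invariants over $\mathbb Z$. Their result is more general, but it needs much more machinery and describes the pieces by semistability. Premet [P] compares the two kinds of description, relying on [L3] for the classical groups.

### What is new

The new contribution is the proof, built on the recursion (2). The outermost step of that recursion already appears in [L3, 1.8] and [X, §2.8], where it is followed by passage to a subquotient. We instead run the whole recursion inside $V$ and check total singularity once, at the end.

The proof uses no induction on dimension, no Jordan invariants, no classification of conjugacy classes and no invariant theory. It uses no result of the papers above. It also applies unchanged to the Lie algebra (Section 4). Section 5, which is not needed for the theorem, shortens the point count that Lusztig derives from it.

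## 2. Proof of the theorem

### Uniqueness

If $X$ is adapted, nondegeneracy on $\mathrm{gr}^{-a}$ says that $X^{\ge1-a}=\operatorname{rad}(\theta_a|_{X^{\ge-a}})$ for all $a\ge1$. This is the recursion (2). Hence $X^{\ge-a}=F_a$ for $a\ge0$, and (1) gives the rest of (3).

### Existence

We may assume that $k$ is algebraically closed. Indeed, for finite $k$ the adapted filtration over $\bar k$ is Galois-stable by uniqueness, so it descends to an adapted filtration over $k$.

Besides nilpotence, we use only two properties of $N$.

**(A)** *If $U$ is an $N$-stable subspace, then $N^jx\perp U$ if and only if $x\perp N^jU$.*

This holds because $\langle Nx,y\rangle=-\langle x,Ng^{-1}y\rangle$ and $g^{-1}U=U$.

**(B)** *$N$ stabilises a totally singular subspace $S$ of dimension $\lfloor D/2\rfloor$.*

This is standard. Every element of a connected linear algebraic group lies in a Borel subgroup, and a Borel subgroup has a fixed point on any nonempty projective variety on which it acts [B, 11.10 and 10.4]. Apply this to the variety of such subspaces. Section 4 also gives a direct proof.

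**Step 1. $NF_{a+1}\subset F_{a-1}$ for all $a\ge1$.**

Whenever $F_a$ is $N$-stable, (A) lets us rewrite (2) as
$$F_{a-1}=\{x\in F_a:\ x\perp N^aF_a,\ \text{ and }Q(N^{a/2}x)=0\text{ if $a$ is even}\}.\tag{4}$$

We use descending induction on $a$, the claim being trivial for large $a$. Assume that $NF_{a+2}\subset F_a$. Then $F_a$ and $F_{a+1}$ are $N$-stable, so (4) describes both $F_{a-1}$ and $F_a$.

Let $x\in F_{a+1}$. Then $Nx\in F_a$. By (4) we have $N^{a+1}x\perp F_a$, so $Nx\perp N^aF_a$ by (A). If $a$ is even, then $Q(N^{a/2}Nx)=\theta_{a+2}(x)=0$ by the definition of $F_{a+1}$. Thus $Nx\in F_{a-1}$, as claimed.

In particular every $F_a$ is $N$-stable, and (4) holds for all $a\ge1$.

**Step 2. $F_0^\perp=M\oplus R$ for a totally singular subspace $M$.**

Put
$$I=\sum_{a\ge1}N^aF_a.$$
Step 1 gives $I\subset F_0$, and (4) gives $I\perp F_0$. Also $Q$ vanishes on each summand $N^aF_a$, because $\theta_{2a}$ vanishes on $F_{2a-1}\supset F_a$. Hence $I$ is totally singular.

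Every vector of $I^\perp$ satisfies all the orthogonality conditions in (4). If $\operatorname{char}k\ne2$, the conditions on $Q$ in (4) are redundant. Then $F_0=I^\perp$, and we take $M=I$.

Let $\operatorname{char}k=2$, and take $S$ as in (B). Every vector of $S$ satisfies all the conditions on $Q$ in (4). So $S\cap I^\perp\subset F_0$, and $F_0$ contains the totally singular subspace
$$S'=I+(S\cap I^\perp).$$
(This is the familiar reduction of a Lagrangian along an isotropic subspace.) The subspace $S\cap I^\perp$ is cut out of $S$ by $\dim I-\dim(I\cap S)$ linear equations, and it meets $I$ in $I\cap S$. Therefore
$$\dim S'\ge\dim S=(D-\dim R)/2.$$
Since $\dim S'^\perp=D-\dim S'$, the inclusion $S'\oplus R\subset S'^\perp$ is an equality. Thus $R\subset F_0^\perp\subset S'\oplus R$, and we take $M=S'\cap F_0^\perp$.

**Step 3. Formula (3) defines an adapted $Q$-filtration.**

The space $R$ is $N$-stable by (A) and has dimension at most $1$, so $NR=0$. Hence $R\subset F_0$ by (4).

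For $a\ge1$ we have $R\subset F_{a-1}^\perp\subset M\oplus R$. So $X^{\ge a}=F_{a-1}^\perp\cap M$ is a totally singular subspace, and $F_{a-1}^\perp=X^{\ge a}\oplus R$. Taking orthogonals gives
$$(X^{\ge a})^\perp=F_{a-1}+R=X^{\ge1-a}.$$
In particular $X^{\ge1}\subset X^{\ge0}$. So $X$ is a $Q$-filtration.

We next show that $NX^{\ge c}\subset X^{\ge c+2}$. For $c\le-2$ this is Step 1. For $c\ge-1$ we have $X^{\ge c}\subset F_1$, so $Q(NX^{\ge c})=0$, and it remains to see that $NX^{\ge c}\perp F_{c+1}$.

- For $c=-1$, this is (4) with $a=1$.
- For $c\ge0$, it is equivalent by (A) to $X^{\ge c}\perp NX^{\ge-c-1}$. This holds because $NX^{\ge-c-1}\subset X^{\ge1-c}$ by the cases already treated.

Finally, $\theta_a$ is nondegenerate on $\mathrm{gr}^{-a}=F_a/F_{a-1}$ by the definition (2). ∎

## 3. The formulation as a bijection

Let $D\ge2$. We recall the standard description of $SO_Q$. For odd $D$ it is $O_Q\cap SL(V)$. For even $D$, the maximal totally singular subspaces over $\bar k$ form two families, and two of them that meet in codimension $1$ lie in opposite families. In that case $SO_Q$ is the subgroup of $O_Q$ preserving each family.

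The *type* $\phi$ of a $Q$-filtration is the sequence $f_a=\dim\mathrm{gr}^a$, together with the family of $X^{\ge1}$ if $f_0=0$. A type is *admissible* if $f_a=f_{-a}\ge f_{a+2}$ for all $a\ge0$, and $f_a$ is even for odd $a$. Let $\mathcal Y_\phi$ be the set of pairs $(X,N)$ such that $1+N\in O_Q$ is unipotent and $X$ is a $Q$-filtration of type $\phi$ adapted to $N$.

**Corollary** ([L2, Theorem 1.7]). *The map $(X,N)\mapsto1+N$ is a bijection from $\bigsqcup_{\phi\text{ admissible}}\mathcal Y_\phi$ onto the set of unipotent elements of $SO_Q$.*

*Proof.* Let $g=1+N\in O_Q$ be unipotent, and let $X$ be adapted to $N$. By the Theorem, we need only check that $g\in SO_Q$ and that $X$ has admissible type.

Over $\bar k$, choose a maximal totally singular subspace $S\supset X^{\ge1}$. Then $S\subset X^{\ge0}$, so $NS\subset X^{\ge2}\subset S$. Thus $gS=S$ and $\det g=1$, whence $g\in SO_Q$.

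We have $f_a=f_{-a}$ because $\dim X^{\ge a}+\dim X^{\ge1-a}=D$ for $a\ge1$. For $a\ge0$, the map $N:\mathrm{gr}^{-a-2}\to\mathrm{gr}^{-a}$ pulls $\theta_a$ back to the nondegenerate form $\pm\theta_{a+2}$. (For odd $a$, use the identity proving (A) and the fact that $g$ acts trivially on each $\mathrm{gr}^c$.) So this map is injective.

Lastly, $\theta_1(x,x)=-Q(Nx)=0$ for $x\in X^{\ge-1}$. By pull-back, $\theta_a$ is alternating on $\mathrm{gr}^{-a}$ for every odd $a$. As it is nondegenerate, $f_a$ is even. ∎

## 4. A direct proof of (B), and the Lie algebra

Let $k$ be algebraically closed. Let $S$ be maximal among the $N$-stable totally singular subspaces. Then $N$ acts on the nondegenerate quadratic space $W=S^\perp/S$, and (B) follows if $\dim W\le1$. By maximality, $Q$ has no nontrivial zero on $\ker(N|_W)$. So this kernel has dimension at most $1$, and $N|_W$ has at most one Jordan block.

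Suppose that $g=1+N\in SO_Q$.

- If $\dim W\ge3$, the kernel is spanned by some $v=N^2u$. Then $Q(v)=-\langle Nu,v\rangle=0$ by (A), a contradiction.
- If $\dim W=2$, then by maximality $g$ exchanges the two singular lines of $W$. It therefore exchanges the two families, again a contradiction.

This proves (B).

Suppose instead that $N$ is a nilpotent element of $\operatorname{Lie}SO_Q$, so that $\langle x,Nx\rangle=0$ for all $x$. Property (A) is clear. Property (B) was used only in characteristic $2$. In that characteristic $W/W^\perp$ has even dimension, and $N$ has even rank on it because $\langle x,Ny\rangle$ is alternating. As $N$ has at most one Jordan block there, $W/W^\perp=0$. So $\dim W\le1$ and (B) holds.

Section 2 therefore also proves the Lie algebra analogue, due to Lusztig and Xue [L3, Appendix]: *every nilpotent $N\in\operatorname{Lie}SO_Q$ has a unique adapted $Q$-filtration.* It is again given by (3).

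## 5. Supplement: counting points

Let $k=\mathbb F_q$, and let $\delta\in\{0,1,2\}$ be the dimension of the anisotropic kernel of $V$. Call a number *universal* if it is the value at $q$ of a polynomial in $\mathbb Z[t]$ that depends only on $\delta$ and the dimensions involved.

By the Corollary, the unipotent piece of admissible type $\phi$ has $|\mathcal Y_\phi|$ elements. We reprove Lusztig's result [L2, 1.8] that this number is universal. Parts (a) and (b) follow [L2, 1.3 and 1.5]. Part (c) replaces the case analysis of [L2, 1.2] by one recursion.

**(a) Filtrations.** In a nondegenerate space of dimension $n=2w+\delta$ and Witt index $w$, the number of totally singular $r$-subspaces is
$$s_r(n)=\binom wr_q\prod_{i=1}^r(q^{w+\delta-i}+1)$$
for $r\le w$, and $0$ otherwise [BCN, 9.4.1]. A $Q$-filtration amounts to a totally singular subspace $X^{\ge1}$ with a flag in it. So the number of $Q$-filtrations of type $\phi$ is universal. (If $f_0=0$ and $\delta=0$, fixing the family deletes the factor $q^0+1$.)

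**(b) Endomorphisms to which a given $X$ is adapted.** Split $X$ by a grading $V=\bigoplus V_a$ with $V_a\perp V_b$ for $a+b\ne0$ and $Q(V_a)=0$ for $a\ne0$. Write $N=\sum_{i\ge2}N_i$, with $N_i$ of degree $i$. Let $H_i$ be the space of quadratic forms spanned by the products $\ell\ell'$ with $\ell\in V_a^*$, $\ell'\in V_b^*$ and $a+b=-i$.

The isometry condition $\langle x,Nx\rangle=-Q(Nx)$ splits into equations
$$\langle x,N_ix\rangle=h_i(x)\qquad(i\ge2),$$
where $h_2=0$ and $h_i\in H_i$ depends only on the $N_j$ with $j<i$. The linear map $N_i\mapsto\langle x,N_ix\rangle$ is onto $H_i$. Indeed, given $\ell\ell'$ we may assume $a\ne0$, write $\ell=\langle\cdot,v\rangle$ with $v\in V_{-a}$, and take $N_ix=\ell'(x)v$. So each solution $N_2$ extends in $q^d$ ways, where $d$ depends only on $(f_a)$.

A solution $N_2$ amounts to arbitrary linear maps $V_{-a-2}\to V_{-a}$ for $a\ge0$, together with an alternating form on $V_{-1}$. Adaptedness says that these maps are injective and that every $V_{-a}$ has nondegenerate image in $V_0$ or $V_{-1}$. The number of such $N_2$ is
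$$\nu(f_0,f_2,f_4,\dots)\cdot\frac{\prod_{a\ge1}|GL_{f_a}(q)|}{\prod_{a\ge1\text{ odd}}|Sp_{f_a-f_{a+2}}(q)|}.$$
Here $\nu(m_0,\dots,m_j)$ counts the chains $W=U_0\supset\dots\supset U_j$ of nondegenerate subspaces with $\dim U_i=m_i$, in a nondegenerate quadratic space $W$ with the given $\delta$.

The fraction is a quotient of monic integer polynomials and is an integer for every $q$. By division with remainder it is universal.

**(c) The number $\nu$ is universal.** We have $\nu(m_0)=1$. For $j\ge1$ we claim that
$$\nu(m_0,\dots,m_{j-1})\binom{m_{j-1}}{m_j}_q=\sum_{r\ge0}s_r(m_0)\,q^{r(m_0-m_{j-1})}\,\nu(m_0-2r,\dots,m_{j-1}-2r,\,m_j-r),$$
where terms with impossible dimensions are $0$.

The left side counts chains in which $U_j$ is allowed to be degenerate. Sort them by $K=\operatorname{rad}(Q|_{U_j})$, a totally singular subspace of some dimension $r$. By splitting off $r$ hyperbolic planes, one sees that a subspace $U\supset K$ is nondegenerate if and only if $U+K^\perp=W$ and $\bar U=(U\cap K^\perp)/K$ is nondegenerate. So the $\bar U_i$ form a chain of nondegenerate subspaces, of the displayed dimensions, in $K^\perp/K$. This space has the same $\delta$.

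Given that chain, choosing $U_{j-1}$ means choosing a complement to $K^\perp$ modulo the prescribed subspace $U_{j-1}\cap K^\perp$. There are $q^{r(m_0-m_{j-1})}$ choices. Then $U_i=U_{j-1}+(U_i\cap K^\perp)$ is determined for all $i<j$. This proves the claim.

The term $r=0$ is $\nu(m_0,\dots,m_j)$, so induction on $m_0+j$ shows that $\nu$ is universal. Hence so is $|\mathcal Y_\phi|$. ∎
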